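\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Specan}{\operatorname{Spec}^{\mathrm{an}}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}
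\newcommand{\re}{\operatorname{Re}}
\newcommand{\vir}{\mathrm{vir}}
\title{Virtual classes of $(-2)$-shifted symplectic analytic spaces from one global chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
\begin{minipage}{0.66\textwidth}
\small\itshape
\dots\ real derived differential geometry is both unfamiliar and complicated \dots
\par\smallskip\upshape\raggedleft J.~Oh and R.~P.~Thomas, \cite{OT}
\end{minipage}
\end{flushright}

\begin{abstract}
Consider a derived complex-analytic space $\bX$ over a complex manifold $B$, carrying an oriented, locally exact relative $(-2)$-shifted symplectic form. Extending work of Borisov and Joyce, Karpov proved that its underlying space is an oriented derived smooth manifold over $B$, unique up to bordism, and that its compact fibres have deformation invariant integral virtual classes.

We give a short proof in the same generality. We embed the space in a real vector space over $B$, and glue local systems of equations for it by convex combinations. The proof uses no Darboux theorem, no homotopy coherent diagram of presentations, and no stratification.
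\end{abstract}

\section{Introduction}

\subsection{Halving the equations}

\subsubsection{}
A $(-2)$-shifted symplectic space, such as a moduli space of sheaves on a Calabi--Yau $4$-fold, is locally cut out by holomorphic functions $\sigma_1,\dots,\sigma_r$ with $\sum\sigma_a^2=0$ \cite{PTVV,BBJ}. Then $|\re\sigma|=|\operatorname{Im}\sigma|$, so half of the real equations already define the same set. The virtual class counts the zeros of this half. The idea comes from gauge theory \cite{DT,CL}. The difficulty is to choose the halves consistently.

\subsubsection{}
Borisov and Joyce \cite{BJ} did this for derived schemes. Oh and Thomas \cite{OT} found an algebraic construction, which assumes quasi-projectivity and inverts $2$. Park \cite{Park} showed that in families one needs an exactness hypothesis on the form. For complex-analytic families the only proof we know is that of Karpov \cite{K}, who needs it for the GW/PT-correspondence.

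His argument follows \cite{BJ}. He proves an analytic Darboux theorem, and builds coherently compatible presentations on all finite intersections of Darboux charts. He extends negative subbundles one stratum at a time, and makes them compatible by a double induction. Finally he merges two such systems to obtain a bordism \cite[\S\S4--7]{K}.

\subsubsection{}
Three observations replace these steps.

First, a derived manifold needs only functions and equations. Both are sections of \textit{ordinary sheaves} on $X$ which admit partitions of unity. So all local models can be placed in one ambient space, where there are no higher coherences to arrange.

Second, we choose the equations to be \textit{kept}, rather than those to be discarded. The only condition on them is that their linearisation has no zero on a certain cone, and this condition is visibly open. Any two choices can be joined by a straight line once their targets are suitably identified, and the suitable identifications form a non-empty \textit{convex} set. This one fact (Lemma~\ref{lem:compare}) gives both the gluing and the bordism.

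Third, the identity $\sum\sigma_a^2=0$ can be weakened to $\sum\sigma_a^2=O(|\sigma|^3)$, which follows from exactness by a single substitution.

\subsection{Main statements}

\subsubsection{Virtual fundamental classes}
We prove the following theorem, which is \cite[Theorems~1.2 and~1.3]{K}.

\begin{thm}\label{thm:main}
Let $f:\bX\to B$ be a derived complex-analytic space over a complex manifold of dimension $b$, whose truncation $X$ is Hausdorff and second countable. Let $(\omega,o)$ be an oriented relative $(-2)$-shifted symplectic structure, and let the relative complex virtual dimension be a constant $d$. Assume that $\omega$ is locally exact, or that $B$ is a point.
\begin{enumerate}
\item The construction of Section~\ref{sec:chart} makes $X\to B$ into an oriented derived smooth manifold $M\to B_\RR$ of virtual dimension $d+2b$.
\item Any two outcomes $M_0,M_1$ of the construction are joined by an oriented bordism over $B_\RR$ whose underlying space is $X\times[0,1]$.
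\item Each derived fibre $\bX_u$ with $X_u$ compact has a class $[\bX_u,\omega_u,o_u]^{\vir}\in H_d(X_u;\ZZ)$ depending only on $(\bX_u,\omega_u,o_u)$. It is the virtual class of the fibre of $M$.
\item If $f$ is proper, the image of this class in $H_d(X;\ZZ)$ depends only on the connected component of $B$ containing $u$.
\end{enumerate}
\end{thm}

\subsubsection{Global charts}
We obtain $M$ as the zero locus of one section of one vector bundle, over an open subset of $B\times\RR^{(\Lambda)}$. If $X$ is compact, the set $\Lambda$ can be taken finite. In general the embedding dimension of $X$ is unbounded, so $\Lambda$ is countable, but only finitely many coordinates matter near each point. Proposition~\ref{prop:BJ}, which is not used for Theorem~\ref{thm:main}, shows that the derived manifolds of \cite{K} are among ours. Hence the classes are the same.

\subsection{Attribution}
The work closest to ours in spirit is that of Oh and Thomas. In \cite{OT} they show that isotropy of the normal cone is all that a virtual cycle needs. In \cite{OTII} they build a global smooth chart for projective schemes. Global charts for derived manifolds are due to Joyce \cite{Joyce}, and gluing halves by softness of a sheaf appears in \cite{BKSY}.

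Lemma~\ref{lem:minimal} is the standard argument of \cite[Theorem~4.1]{BBJ} and \cite[Proposition~4.1]{K}, repeated for completeness. The substitution in Lemma~\ref{lem:cubic} is used for another purpose in \cite[Lemma~9.1]{K}, where it is credited to Bhatt and Park. The direct limit in \S\ref{ss:sheaves} imitates the usual canonical model of the truncated cotangent complex. The description of semidefinite subspaces as graphs of contractions is classical.

\section{Background material}

We use the definitions of \cite[\S\S2--3]{K}, and list here the foundational facts on which we rely. Manifolds are Hausdorff and second countable, and $d_B$ is the differential relative to $B$.

\subsection{Derived complex-analytic spaces}
Write $\cO_{\bX}$ for the underlying sheaf of derived algebras, and $\bL$ for the analytic cotangent complex.
\begin{itemize}
\item[(A1)] A morphism to $\C$ is a section of the structure sheaf. A \emph{cell presentation} is a sheaf of cdgas $A=\cO_U[e_1,\dots,e_k]$ with $|e_i|<0$, on an open set $U\subseteq B\times\C^m$. It defines a space $\Specan A$ whose cotangent complex is the module of holomorphic differentials of $A$. To lift a morphism along $\Specan A[e]\to\Specan A$ is to choose a nullhomotopy of the pullback of $\delta e$ \cite[\S12]{Lurie}, \cite[\S5]{PY}.
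\item[(A2)] $\bL$ satisfies transitivity and base change \cite[Propositions~5.10, 5.27]{PY}.
\item[(A3)] Let $g:\bX\to\bY$ be a morphism, and suppose that $\mathcal C=\cofib(g^{-1}\cO_{\bY}\to\cO_{\bX})$ lies in degrees $\le-k$, where $k\ge1$. Then so does $\bL_{\bX/\bY}$, and naturally $H^{-k}(\mathcal C)\otimes\C_x\cong H^{-k}(\bL_{\bX/\bY}|_x)$ \cite[Proposition~5.34]{PY}.
\item[(A4)] A morphism with zero cotangent complex which is an isomorphism on truncations is an equivalence \cite[Corollary~5.37]{PY}.
\end{itemize}

\subsection{Shifted symplectic structures}
On a small Stein cell presentation, the completed de Rham complex is the product over $p$ of the relative holomorphic $p$-forms of $A$. It is graded by internal degree plus $p$, and has differential $D=\delta+d_B$. The form $\omega=\omega_2+\omega_3+\cdots$ is a cocycle of degree $0$, where $\omega_p$ is a $p$-form. It is \emph{locally exact} if $\omega=D\beta$ near each point.

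The term $\omega_2$ gives an equivalence $\bT_{\bX/B}\simeq\bL_{\bX/B}[-2]$ of perfect complexes. Thus $\bT_{\bX/B}|_x$ has cohomology $T_x,O_x,T_x^*$ in degrees $0,1,2$, the space $O_x$ has a nondegenerate quadratic form $Q_x$, and
\[
 d=2\dim_\C T_x-\dim_\C O_x .
\]

\subsection{Orientations}\label{ss:or}
Let $(G,q)$ be a nondegenerate complex quadratic space of dimension $r$. A \emph{half} of $G$ is a real subspace of dimension $r$ on which $\re q\ge0$. In orthonormal coordinates the halves are the graphs $\{v+i\alpha v:v\in\RR^r\}$ with $\|\alpha\|\le1$, so they form a convex set. An orientation of $G$ is a unit vector of $\det G$. It orients the real span of an orthonormal basis, and hence, by continuity, every half.

If $I\subseteq G$ is isotropic, the preimage in $I^\perp$ of a half $L$ of $I^\perp/I$ is a half $\widetilde L$ of $G$. Giving $I$ its complex orientation, one orients $I^\perp/I$ by requiring that
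\begin{equation}\label{e:reduction}
 \widetilde L\cong I\oplus L\quad\text{as oriented spaces.}
\end{equation}

The orientation $o$ is a trivialisation of $\det\bL_{\bX/B}|_X$ whose square is the one given by $\omega$. Cancelling $T_x$ against $T_x^*$ turns it into an orientation of each $O_x$. Where $\bT_{\bX/B}|_X$ is a self-dual complex of bundles $T\to G\to T^*$, cancelling the outer terms turns it into a continuous orientation of $G$. These cancellations involve a conventional power of $i$. We use the convention of \cite[\S\S2, 3.1]{OT}, in which the orientations of $G_x$ and of $O_x=I^\perp/I$, for $I=\im(T\to G)_x$, are related by \eqref{e:reduction}.

\subsection{Kuranishi neighbourhoods and derived manifolds}\label{ss:kur}
A \emph{Kuranishi neighbourhood} $(S,E,s)$ on a space $Z$ is a smooth section $s$ of a vector bundle $E$ over a manifold $S$, with an identification of $s^{-1}(0)$ with an open subset of $Z$. A \emph{coordinate change} is a smooth map covered by a bundle map, defined near the common zeros. It must intertwine the sections, induce the identity on $Z$, and induce isomorphisms on $\ker ds$ and $\operatorname{coker}ds$ at each zero.

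An \emph{orientation} is a continuous orientation of $\det T^*S\otimes\det E$ along $s^{-1}(0)$. We orient the stabilisation $(\RR\times S,\RR\oplus E,\mathrm{id}\oplus s)$ by putting the new direction first in both factors. Derived smooth manifolds are the d-manifolds of \cite{Joyce}. Every Kuranishi neighbourhood defines one.

\begin{thm}[{\cite[\S\S4.4, 7.3]{Joyce}, \cite[Theorem~2.18]{BJ}}]\label{thm:joyce}
Let a Hausdorff second countable space $Z$ be covered by a sequence of Kuranishi neighbourhoods with $\dim S-\rk E=k$, with strictly composing coordinate changes from earlier to later ones. Then $Z$ underlies a derived manifold $M$ of virtual dimension $k$, with equivalences from the neighbourhoods onto open subsets of $M$ which commute with the coordinate changes up to $2$-isomorphism. This property determines $M$ up to equivalence. Compatible orientations, and compatible smooth maps to a manifold, descend to $M$.

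The same holds with boundary for neighbourhoods on manifolds $[0,1]\times S$, with coordinate changes independent of the first factor.
\end{thm}

A locally compact, locally contractible subset of a manifold is a neighbourhood retract \cite[IV.8]{Dold}, and analytic spaces are locally contractible \cite{Loj}. Suppose that a compact analytic space $Z$ is the zero locus of one oriented neighbourhood $(S,E,s)$. Its \emph{virtual class} is the pullback of the Thom class,
\begin{equation}\label{e:thom}
 s^*\mathrm{Th}(E)\in H^{\rk E}(S,S\setminus Z)\cong H_k(Z;\ZZ).
\end{equation}
Its image in $H_k(S;\ZZ)$ is the class of the zero locus of any transverse, compactly supported perturbation of $s$. So it is the class of \cite[\S2.6.5]{BJ}.

\section{Minimal presentations}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Let $q(e)=\sum e_a^2$ be the standard form on $\C^r$.

\begin{lem}\label{lem:minimal}
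Let $x\in X$, $m=\dim_\C T_x$ and $r=\dim_\C O_x$. Near $x$ we have $\bX\simeq\Specan A$ over $B$, where $U\subseteq B\times\C^m$ is open and
\[
 A=\cO_U[\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_m],\qquad
 \delta\xi_a=\sigma_a,\qquad\delta\eta_j=\textstyle\sum_a\tau_{ja}\xi_a,
\]
with $|\xi_a|=-1$ and $|\eta_j|=-2$. Along $X$, the form $\omega$ makes the tangent complex
\[
 \C^m\xrightarrow{\ d_B\sigma\ }\C^r\xrightarrow{\ \tau\ }\C^m
\]
self-dual, with the form $q$ on the middle term. Both differentials vanish at $x$.
\end{lem}

\begin{proof}
\emph{Step 1.} Choose functions $w_1,\dots,w_m$ near $x$ whose relative differentials form a basis of $T_x^*$. They map a neighbourhood of $x$ to an open set $U\subseteq B\times\C^m$, by a closed embedding on truncations. By (A2), $\bL_{\bX/U}|_x$ has cohomology of dimensions $r,m$ in degrees $-1,-2$, and no other.

Using (A3), lift a basis in degree $-1$ to $H^{-1}$ of the cofibre of $\cO_{U,x}\to\cO_{\bX,x}$. The lifts are functions $\sigma_a$ with nullhomotopies on $\bX$, so they define a morphism $\bX\to\Specan\cO_U[\xi]$. They generate this $H^{-1}$ by Nakayama's lemma. Hence the new cofibre lies in degrees $\le-2$, and the new cotangent complex has fibre $\C^m[2]$.

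Lifting a basis again, we adjoin the $\eta_j$. The morphism $\bX\to\Specan A$ is an isomorphism on truncations near $x$, and its cotangent complex is perfect with zero fibre at $x$. By (A4) it is an equivalence near $x$. The terms of the tangent complex at $x$ have the same dimensions as its cohomology, so its differentials vanish.

\emph{Step 2.} For degree reasons,
\begin{equation}\label{e:omega}
 \omega_2\equiv\sum q_{aa'}\,d_B\xi_a\,d_B\xi_{a'}+\sum\mu_{ij}\,d_Bw_i\,d_B\eta_j
 \pmod{\xi,\eta},
\end{equation}
with holomorphic coefficients. These matrices give the chain map from the tangent complex to its shifted dual. At $x$ it is a quasi-isomorphism between complexes with zero differential, so both matrices are invertible near $x$. The Gram--Schmidt process gives a holomorphic linear change of the $\xi_a$ after which the form on the middle term is $q$.
\end{proof}

The next lemma is the only place where exactness is used.

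\begin{lem}\label{lem:cubic}
Near $x$ in $U$ we have $|q(\sigma)|=O(|\sigma|^3)$.
\end{lem}

\begin{proof}
Let $\widehat\cO$ be the completion of $\cO_{U,x}$, let $\widehat\Omega^\bullet=\widehat\cO\otimes\Omega^\bullet_{U/B}$, and let $\mathfrak a=(\sigma_1,\dots,\sigma_r)\subset\cO_{U,x}$. Define a homomorphism $\epsilon$ of graded $\Omega^\bullet_{U/B}$-algebras, from the completed de Rham complex to $\widehat\Omega^\bullet$, by
\[
 \xi_a,\ \eta_j,\ d_B\eta_j\longmapsto0,\qquad d_B\xi_a\longmapsto-\sigma_a .
\]
It sends a $p$-form of total degree $k$ into $\mathfrak a^{p-k}\widehat\Omega^k$, so it converges. It kills the generators $\xi_a,\eta_j,D\xi_a,D\eta_j$, so it is a chain map.

If $\omega=D\beta$, then $\epsilon(\beta)=0$ because $\beta$ has degree $-1$, and so $\epsilon(\omega)=0$. If $B$ is a point, then $\epsilon(\omega)$ is a power series with zero differential and zero constant term, and again $\epsilon(\omega)=0$.

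By \eqref{e:omega}, $\epsilon(\omega)$ is congruent modulo $\mathfrak a^3\widehat\cO$ to a nonzero constant times $q(\sigma)$. Hence $q(\sigma)\in\mathfrak a^3\widehat\cO\cap\cO_{U,x}=\mathfrak a^3$.
\end{proof}

\section{Smooth functions and equations}\label{sec:eq}

\subsection{Two sheaves}\label{ss:sheaves}
An \emph{immersion} is a morphism $z$ over $B$, from an open subspace of $\bX$ to an open set $Y\subseteq B\times\C^k$, which is surjective on the local rings of the truncations. Put
\[
 \cH_z=H^{-1}\bigl(\cofib(z^{-1}\cO_Y\to\cO_{\bX})\bigr),
\]
with boundary map $\partial:\cH_z\to z^{-1}\cO_Y$. A germ of $\cH_z$ is a function on $Y$ together with a homotopy class of nullhomotopies on $\bX$. We pass to smooth coefficients by setting
\[
 \cR_z=z^{-1}C^\infty_Y,\qquad
 \cK_z=(\cR_z\otimes_\RR\C)\otimes_{z^{-1}\cO_Y}\cH_z,\qquad
 \delta(c\otimes\xi)=\re(c\,\partial\xi).
\]
The map $\delta:\cK_z\to\cR_z$ is $\cR_z$-linear, and the functions in its image vanish at the points of $X$.

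By (A3), the fibre of $\cK_z$ at $x$ is $H^{-1}(\bL_{\bX/Y}|_x)$. Identify complex duals with real duals by taking real parts. Then (A2) gives an exact sequence of real vector spaces
\begin{equation}\label{e:four}
 0\longrightarrow O_x^*\longrightarrow\cK_z|_x\xrightarrow{\ d_B\delta\ }
 T^*_{z(x)}(Y/B)\longrightarrow T_x^*\longrightarrow0 .
\end{equation}
For the immersion $z_0$ into $U$ given by Lemma~\ref{lem:minimal}, the sheaf $\cH_{z_0}=A^{-1}/\delta A^{-2}$ is generated by the $\xi_a$. Its fibre at any point is $(\ker\tau)^*$, and $d_B\delta$ is the transpose of $d_B\sigma$.

These constructions are functorial. A holomorphic map $\gamma$ over $B$ with a homotopy $\gamma z'\simeq z$ induces maps $\gamma^*:\cR_z\to\cR_{z'}$ and $\gamma^*:\cK_z\to\cK_{z'}$. They commute with $\delta$ and act as the identity on the outer terms of \eqref{e:four}.

For a finite non-empty set $J$ of immersions, their product $z_J$ over $B$ is an immersion on the intersection of their domains. The projections make the $\cR_{z_J}$ and $\cK_{z_J}$ into direct systems of ordinary sheaves. Let
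\[
 \delta:\cK\longrightarrow\cR
\]
be the sheafified direct limit on $X$, where over an open set we use all $J$ defined on it. Finitely many germs at a point, and finitely many identities between them, always come from a single $z_J$. Sequence \eqref{e:four} stays exact in the limit.

Sections of $\cR$ have values at points, and can be substituted into smooth functions. Since $X$ is Hausdorff, a bump function on $U$ pulls back and extends by zero to a global section of $\cR$. Given an open cover of $X$, take bump functions $\varphi_1,\varphi_2,\dots$ supported in its members, such that near each point some $\varphi_k$ equals $1$. Then
\begin{equation}\label{e:partition}
 \rho_k=\varphi_k\prod_{j<k}(1-\varphi_j)
\end{equation}
is a locally finite partition of unity in $\cR$.

\subsection{Coordinates}\label{ss:coords}
For a countable set $\Lambda$, let $\RR^{(\Lambda)}$ be the space of finitely supported families $(t_j)_{j\in\Lambda}$, with the topology induced from the product. Put $\VV=B\times\RR^{(\Lambda)}$. This space is metrizable and second countable. A function on it is \emph{smooth} if it is locally pulled back from a smooth function on $B\times\RR^F$, with $F\subseteq\Lambda$ finite. Formula \eqref{e:partition} gives non-negative smooth partitions of unity on open subsets of $\VV$.

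\begin{dfn}
A \emph{system of coordinates} is a family $y=(y_j)_{j\in\Lambda}$ in $\cR(X)$ such that:
\begin{enumerate}
\item near each point, all but finitely many $y_j$ are zero;
\item $\iota=(f,y):X\to\VV$ is a homeomorphism onto its image;
\item the $d_By_j$ span $T_x^*$ for every $x$.
\end{enumerate}
\end{dfn}

Such systems exist. Take a partition of unity $\rho_k$ supported in the domains of immersions $z_k$ which are topological embeddings. Let $y$ consist of the $\rho_k$ and their products with the real fibre coordinates of $z_k$. Where $\rho_k\ne0$, the map $z_k$ is a smooth function of $(f,y)$, which gives (ii) and (iii).

Fix $y$. Substitution takes a smooth function $h$ on $\VV$ to a section $y^*h$ of $\cR$. When we work near a point $x$, the letter $F$ denotes a \emph{large} finite subset of $\Lambda$. This means that the $y_j$ with $j\notin F$ vanish near $x$, and that the functions under discussion do not involve the corresponding $t_j$.

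\subsection{Equations}

\begin{dfn}
An \emph{equation} on an open set $V\subseteq\VV$ is a pair $(h,\kappa)$, with $h\in C^\infty(V)$ and $\kappa\in\cK(\iota^{-1}V)$, such that $\delta\kappa=y^*h$.
\end{dfn}

Equations form a sheaf of $C^\infty_\VV$-modules. Define a real vector space $K_x$ by
\[
 K_x^*=\bigl\{(\kappa,\lambda)\in\cK|_x\times(\RR^F)^*:\ d_B\delta\kappa=d_B(y^*\lambda)\bigr\}.
\]
The \emph{linearisation} of an equation at $x$ is the linear form $(\kappa|_x,d_Bh)$ on $K_x$. Multiplying an equation by a function $\rho$ multiplies its linearisation by $\rho(\iota(x))$. From \eqref{e:four} we get an exact sequence
\begin{equation}\label{e:K}
 0\longrightarrow T_x\longrightarrow\RR^F\longrightarrow K_x\longrightarrow O_x\longrightarrow0 .
\end{equation}
Pull $Q_x$ back to $K_x$, and define the cone
\[
 C_x=\{k\in K_x:\ k\ne0,\ \re Q_x(k)\ge0\}.
\]
Its set of unit vectors is compact. We write $H_x\subseteq K_x$ for the preimage of a half of $O_x$. By \eqref{e:K},
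\begin{equation}\label{e:H}
 \dim H_x=|F|-d,\qquad H_x\setminus0\subseteq C_x .
\end{equation}
Adding an index $j$ to $F$ adds to $K_x$ a summand $\RR$ which maps to zero in $O_x$. The coordinate on this summand is the linearisation of the equation $(t_j,0)$.

\begin{lem}\label{lem:divide}
\begin{enumerate}
\item Every germ $a\in\cR_x$ has the form $y^*h+\delta\kappa$.
\item Every linear form on $K_x$ is the linearisation of an equation near $\iota(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $a$ and the $y_j$, $j\in F$, on the target $Y$ of some $z_J$. By \eqref{e:four}, some of the $y_j$ together with some functions $\delta\kappa_i$ form local coordinates on $Y$ relative to $B$. Hadamard's lemma gives $a=y^*h+\sum a_i\,\delta\kappa_i$, where $h$ involves only $B$ and the chosen $t_j$. This proves (i), with $\kappa=\sum a_i\kappa_i$. If $d_Ba$ vanishes at $x$, then so do $d_Bh$ and the $a_i$.

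Given $(\kappa_0|_x,\lambda)\in K_x^*$, apply this to $a=\delta\kappa_0-y^*\lambda$. The equation $(\lambda+h,\kappa_0-\kappa)$ has the required linearisation.
\end{proof}

\begin{lem}\label{lem:local}
Let $(s,\kappa)$ be an $n$-tuple of equations near $\iota(x)$, and let $U,\sigma,\tau$ be as in Lemma~\ref{lem:minimal}. There are a real vector space $N$ and a diffeomorphism over $B$, from a neighbourhood of $(0,x)$ in $N\times U$ to a neighbourhood of $\iota(x)$ in $B\times\RR^F$, with the following properties.
\begin{enumerate}
\item $\iota(X)$ becomes the zero locus of $\widetilde\sigma(v,w)=(v,\sigma(w))\in N\oplus\C^r$.
\item At each $x'$ near $x$, sequence \eqref{e:K} becomes
\[
 0\to T_{x'}\to N\oplus\C^m\xrightarrow{\ d_B\widetilde\sigma\ }N\oplus\ker\tau_{x'}\to O_{x'}\to0 .
\]
In particular $K_{x'}\subseteq K_x=N\oplus\C^r$ and $C_{x'}\subseteq C_x$.
\item We have $s=P\widetilde\sigma$ for a smooth family $P$ of real linear maps $K_x\to\RR^n$, and the linearisation of $(s,\kappa)$ at $x'$ is the restriction of $P(x')$ to $K_{x'}$.
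\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} Represent $y$, $\kappa$ and the identity $\delta\kappa=y^*s$ on one immersion $z=z_J$. Near $x$, each fibre coordinate of $z$ is homotopic to the pullback of a holomorphic function on $U$. After shrinking $U$ we therefore have $z\simeq\gamma z_0$, for a holomorphic map $\gamma$ over $B$.

Let $\phi:U\to B\times\RR^F$ be the map over $B$ with components $\gamma^*y_j$. It restricts to $\iota$ on $X$, and $d_B\phi|_x$ is the injection $\C^m=T_x\to\RR^F$. Choose a complement $N$ to its image. Then $(v,w)\mapsto v+\phi(w)$ is a local diffeomorphism. Property (i) holds because $\iota$ is a topological embedding.

\emph{Step 2.} By \eqref{e:four} and the five lemma, $K_{x'}^*$ is unchanged if in its definition we replace $\cK$ by $\cK_z$, and then apply $\gamma^*$. So it consists of the pairs
\[
 (\kappa',\lambda)\in(\ker\tau_{x'})^*\times(N\oplus\C^m)^*
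 \quad\text{with}\quad\lambda|_{\C^m}=\kappa'\circ d_B\sigma .
\]
This space is $N^*\oplus(\ker\tau_{x'})^*$. As $q$ induces every $Q_{x'}$, we obtain (ii).

\emph{Step 3.} Write $\gamma^*\kappa=\sum c_a\otimes\xi_a$ with $c_a:U\to\C^n$ smooth, and put $\chi_w(e)=\re\sum c_a(w)e_a$. Applying $\gamma^*$ to $\delta\kappa=y^*s$ gives $s(0,w)=\chi_w(\sigma(w))$. By Hadamard's lemma, $s(v,w)=s(0,w)+\psi_{v,w}(v)$, for a smooth family of linear maps with $\psi_{0,w}=\partial_vs(0,w)$. Take $P=(\psi,\chi)$.
\end{proof}

\section{Construction of the global chart}\label{sec:chart}

\subsection{Charts}
Suppose for a moment that $\Lambda$ is finite, and take $F=\Lambda$.

\begin{dfn}\label{def:chart}
A \emph{chart} $(V,E,\bs)$ consists of an open set $V\subseteq\VV$, a smooth real vector bundle $E\to V$ of rank $|F|-d$, and an $E$-valued equation $\bs=(s,\kappa)$. For every $x\in\iota^{-1}(V)$, its linearisation
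\[
 p_x:K_x\longrightarrow E_{\iota(x)}
\]
must have no zero on $C_x$. The chart is \emph{global} if $s^{-1}(0)=\iota(X)$.
\end{dfn}

In other words, $\re Q_x$ is negative definite on $\ker p_x$. By \eqref{e:H}, the map $p_x$ restricts to an isomorphism on $H_x$.

For infinite $\Lambda$ we use the same definition with the following convention. To \emph{stabilise} a bundle, a bundle map, a metric or a bundle-valued equation on $B\times\RR^F$, pull it back to $\VV$ and add the summand $\RR^{(\Lambda\setminus F)}$. This summand carries the identity map, the Euclidean metric, or the equations $(t_j,0)_{j\notin F}$. Our bundles are glued from stabilised trivial bundles. Their transition functions, and all bundle maps, metrics and bundle-valued equations, must be stabilised near each point, for some finite $F$ depending on the point.

Patching by a partition of unity preserves this requirement. Enlarging $F$ does not change $\ker p_x$. So every local assertion below concerns the finite-dimensional part, for a large $F$.

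\begin{lem}\label{lem:zeros}
\begin{enumerate}
\item Every point of $\iota(X)$ lies in the domain of a chart.
\item Suppose that $\bs_\theta=(1-\theta)\bs_0+\theta\bs_1$ defines a chart $(V,E,\bs_\theta)$ for each $\theta\in[0,1]$. After shrinking $V$ around $V\cap\iota(X)$, we have $s_\theta^{-1}(0)=V\cap\iota(X)$ for all $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lift $i\RR^r\subset\C^r=O_x$ to a subspace of $K_x$. It is negative definite of codimension $|F|-d$, so it is the kernel of a map $p_x:K_x\to\RR^{|F|-d}$. By Lemma~\ref{lem:divide}(ii), $p_x$ is the linearisation of a tuple of equations. In the notation of Lemma~\ref{lem:local}, $P(x)$ has no zero on $C_x$. By compactness the same holds for $P(x')$ when $x'$ is near $x$, and $C_{x'}\subseteq C_x$.

(ii) Every $s_\theta$ vanishes on $\iota(X)$. Suppose that $s_{\theta_n}(v_n)=0$, where $v_n\to\iota(x)\in V$ and $v_n\notin\iota(X)$. For large $n$ the equations $t_j=0$ put $v_n$ in $B\times\RR^F$. Lemma~\ref{lem:local}, applied to $(\bs_0,\bs_1)$, gives $s_\theta=P_\theta\widetilde\sigma$ with $P_\theta$ affine in $\theta$. Pass to a subsequence for which $\theta_n\to\theta$ and $\widetilde\sigma(v_n)/|\widetilde\sigma(v_n)|\to k$. Then $Q_x(k)=0$ by Lemma~\ref{lem:cubic}, so $k\in C_x$. But $P_\theta(x)k=0$, a contradiction.
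\end{proof}

\subsection{Interpolation}

\begin{lem}\label{lem:linear}
Let $p_0,p_1:K_x\to\RR^{|F|-d}$ be linear maps with no zero on $C_x$. There is a bilinear form $\beta$ on $\RR^{|F|-d}$ such that $\beta(p_0k,p_1k)>0$ for all $k\in C_x$.
\end{lem}

\begin{proof}
Write $R=\re Q_x$. The two kernels are negative definite and complementary to $H_x$, so they are maximal negative subspaces. Put $K^-=\ker p_0$, and let $K^+$ be its $R$-orthogonal complement. Then $K_x=K^+\oplus K^-$, we have $R\ge0$ on $K^+$, and both $p_0$ and $p_1$ are isomorphisms on $K^+$. Using these to identify their targets with $K^+$, we get
\[
 p_0(k^+,k^-)=k^+,\qquad p_1(k^+,k^-)=k^+-\alpha k^-
\]
for a linear map $\alpha:K^-\to K^+$.

Negativity of $\ker p_1$ says that $R(\alpha k^-)<-R(k^-)$ for $k^-\ne0$. Add a small positive definite form to $R|_{K^+}$. This gives an inner product on $K^+$ for which still $|\alpha k^-|^2\le-R(k^-)$. If $k\in C_x$, then $k^+\ne0$ and
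\[
 |k^+|^2>R(k^+)\ge-R(k^-)\ge|\alpha k^-|^2 .
\]
By the Cauchy--Schwarz inequality, $\langle k^+,k^+-\alpha k^-\rangle>0$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $(V_0,E_0,\bs_0)$ and $(V_1,E_1,\bs_1)$ be charts. On an open neighbourhood $V_{01}\subseteq V_0\cap V_1$ of $V_0\cap V_1\cap\iota(X)$ there is an isomorphism $g:E_0\to E_1$ such that
\[
 (1-\rho)\,g\bs_0+\rho\,\bs_1
\]
defines a chart for every smooth function $\rho:V_{01}\to[0,1]$.
\end{lem}

\begin{proof}
Choose a metric on $E_1$. Consider the following condition on a bundle map $g$ at a point $x$:
\begin{equation}\label{e:positive}
 \langle g\,p_{0,x}k,\ p_{1,x}k\rangle>0\qquad\text{for all }k\in C_x .
\end{equation}
Enlarging $F$ only adds the squares of the new coordinates of $k$, so the condition does not depend on $F$.

By Lemma~\ref{lem:linear}, it can be met at any given $x$. Extend that $g$ smoothly. Lemma~\ref{lem:local}, applied to $(\bs_0,\bs_1)$, and compactness show that \eqref{e:positive} persists at nearby points. The condition is convex in $g$. A partition of unity therefore gives one map $g$, on a neighbourhood of $V_0\cap V_1\cap\iota(X)$, satisfying \eqref{e:positive} at all points of this set.

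By \eqref{e:positive}, $gp_{0,x}$ is injective on $H_x$, so $g$ is invertible at $\iota(x)$. Let $V_{01}$ be the open set where $g$ is invertible. Finally, a convex combination of two vectors with positive inner product is never zero.
\end{proof}

\subsection{Gluing}\label{ss:glue}

\begin{prop}\label{prop:global}
Every system of coordinates admits a global chart.
\end{prop}

\begin{proof}
\emph{Step 1.} We glue two charts. Take $V_{01}$ and $g$ from Lemma~\ref{lem:compare}, and a non-negative partition of unity $\rho_0,\rho_1$ on $V_0\cup V_1$ with $\supp\rho_a\subseteq V_a$. Put
\[
 V_a'=V_{01}\cup(V_a\setminus\supp\rho_{1-a}),\qquad a=0,1.
\]
These open sets intersect in $V_{01}$, and they cover $(V_0\cup V_1)\cap\iota(X)$. Glue $E_0|_{V_0'}$ to $E_1|_{V_1'}$ by $g$. Then $\rho_0\bs_0+\rho_1\bs_1$ defines a chart on $V_0'\cup V_1'$. On any open set disjoint from $V_1$, it coincides with the first chart.

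\emph{Step 2.} By Lemma~\ref{lem:zeros}(i), we can cover $\iota(X)$ by domains of charts. Refine them to a countable, locally finite cover of their union, and attach its members one at a time by Step~1. Near each point of the union, the result changes only finitely often. The limit is a chart whose domain contains $\iota(X)$. Shrink it using Lemma~\ref{lem:zeros}(ii) with $\bs_0=\bs_1$.
\end{proof}

\subsection{The derived manifold and its orientation}\label{ss:M}
Let $(V,E,\bs)$ be a global chart, and let $Z\subseteq X$ be compact. Finitely many trivialisations of $E$ cover $\iota(Z)$. So for all large finite $F$, the chart is, near $\iota(Z)$, the stabilisation of a Kuranishi neighbourhood
\[
 (V^F,E^F,s^F),\qquad V^F\subseteq B\times\RR^F\text{ open},\qquad \rk E^F=|F|-d.
\]
We call this a \emph{finite part} around $Z$. For large $F$, its germ along $Z$ does not depend on the trivialisations. For $F\subseteq F'$, the inclusion of finite parts is a coordinate change over $B$.

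We orient the finite parts as follows. Fix an orientation of $\RR^F$ and a half $L$ of $O_x$. The complex structure orients $T_x$, and $o$ orients $L$. This orients
\begin{equation}\label{e:orient}
 (\RR^F/T_x)\oplus L\cong H_x\xrightarrow[\ \sim\ ]{p_x}E^F_{\iota(x)} .
\end{equation}
The result does not depend on $L$, since the halves form a convex set. It is reversed together with the orientation of $\RR^F$, and it is compatible with enlarging $F$.

\begin{lem}\label{lem:continuous}
The orientation \eqref{e:orient} depends continuously on $x$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:local} at $x$, and orient $N$ so that $\RR^F=N\oplus\C^m$. Near $x$, the orientation $o$ is a constant orientation of $(\C^r,q)$. At a nearby point $x'$, put $I=\im d_B\sigma$. Then $\RR^F/T_{x'}=N\oplus I$ as oriented spaces. By \eqref{e:reduction}, $H_{x'}=N\oplus\widetilde L$ as oriented spaces, where $\widetilde L$ is a half of $\C^r$, oriented by $o$.

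The map $P(x')$ has no zero on $C_x$, so it is an isomorphism on $N\oplus L'$ for \emph{every} half $L'$ of $\C^r$. We may thus deform $\widetilde L$ to $\RR^r$. So \eqref{e:orient} at $x'$ is the orientation carried over by $P(x')$ from the fixed space $N\oplus\RR^r$, and this is continuous in $x'$.
\end{proof}

With the complex orientation of $B$, each finite part is now an oriented Kuranishi neighbourhood of virtual dimension $d+2b$. Choose compact sets $Z_1\subseteq Z_2\subseteq\cdots$ whose interiors cover $X$, and an increasing sequence of finite parts around them. Restrict the $n$th so that its zero locus is the interior of $Z_n$. Theorem~\ref{thm:joyce} gives an oriented derived manifold
\[
 M\longrightarrow B_\RR
\]
with underlying map $X\to B$. Any two such sequences have subsequences which can be interleaved. Hence, up to equivalence, $M$ depends only on the coordinates and the global chart. This proves Theorem~\ref{thm:main}(i).

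\section{Independence of choices and virtual classes}

\subsection{Independence of choices}

\begin{prop}\label{prop:bordism}
Let $M_0$ and $M_1$ come from global charts in two systems of coordinates. There is an oriented derived manifold $W\to B_\RR$ with boundary, whose underlying space is $X\times[0,1]$, such that $\partial W\simeq-M_0\amalg M_1$ over $B_\RR$.
\end{prop}

\begin{proof}
\emph{Step 1.} We make the coordinates equal. Let $(V,E,\bs)$ be a global chart for $y$, and let $y'=(y_j')_{j\in\Lambda'}$ be another system. By Lemma~\ref{lem:divide}(i), we can locally write
\[
 y_j'=y^*h_j+\delta\kappa_j\qquad(j\in\Lambda'),
\]
taking $h_j=0$ and $\kappa_j=0$ for the almost all $j$ with $y_j'=0$. Shrink $V$ and patch these expressions by a partition of unity. They become global, and locally almost all $(h_j,\kappa_j)$ are still zero.

On $V\times\RR^{(\Lambda')}$, take the bundle $E\oplus\RR^{(\Lambda')}$ with the equations
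\[
 \bs,\qquad(t_j'-h_j,\ \kappa_j)\quad(j\in\Lambda').
\]
For large $F'\subseteq\Lambda'$, the linearisations of the new equations split the new space $K_x$ as $K_x\oplus\RR^{F'}$. The form $Q_x$ is pulled back from the first summand, and the new linearisation is $p_x\oplus\mathrm{id}$. So this is a global chart for the system $(y,y')$.

In the variables $t_j$ and $t_j'-h_j$, its finite parts are oriented stabilisations of the old ones, compatibly with enlarging $F$ and $F'$. By Theorem~\ref{thm:joyce} it has the same oriented derived manifold over $B$. Doing the same to the other chart, we may assume that both use $(y,y')$.

\emph{Step 2.} Identify the two bundles by Lemma~\ref{lem:compare}, and put $\bs_\theta=(1-\theta)\bs_0+\theta\bs_1$. By Lemma~\ref{lem:zeros}(ii), these are global charts on a common domain $V$, for all $\theta\in[0,1]$. The isomorphisms $p_{\theta,x}|_{H_x}$ are continuous in $\theta$, so the orientation \eqref{e:orient} does not depend on $\theta$. Apply Theorem~\ref{thm:joyce} to the neighbourhoods $([0,1]\times V^F,E^F,s_\theta^F)$, as in \S\ref{ss:M}. The result is $W$.
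\end{proof}

\subsection{Compatibility with base change}

\begin{prop}\label{prop:base}
Let $B'\to B$ be a holomorphic map of complex manifolds. Coordinates and global charts for $\bX/B$ pull back to coordinates and global charts for the derived fibre product $\bX\times_BB'$ over $B'$, compatibly with orientations.
\end{prop}

\begin{proof}
Immersions pull back to immersions. So the inverse images of $\cR$ and $\cK$ map to the corresponding sheaves on $X\times_BB'$, compatibly with $\delta$. Thus coordinates and equations pull back. By (A2), these maps identify the outer terms of \eqref{e:four}, and hence the sequences \eqref{e:K}. The forms $Q_x$, the orientations of the $O_x$, and the maps $p_x$ are unchanged.
\end{proof}

\subsection{Virtual fundamental classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in \S\ref{ss:M}, and (ii) is Proposition~\ref{prop:bordism}.

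For (iii), choose a global chart for $\bX_u$ over the point, take a finite part around $X_u$, and define the class by \eqref{e:thom}. By the proof of Proposition~\ref{prop:bordism}, any two choices are related by shrinking, stabilisation, diffeomorphisms, oriented bundle isomorphisms, and a homotopy of sections with fixed zero locus. None of these changes \eqref{e:thom}. By Proposition~\ref{prop:base}, one possible choice is the fibre over $u$ of the chart defining $M$.

For (iv), let $c:[0,1]\to B$ be a smooth path from $u_0$ to $u_1$. Take a finite part $(S,E,s)$ around the compact set $f^{-1}(c([0,1]))$. Shrink $S$ so that the orientation extends over it, and so that there is a retraction $\pi:S\to s^{-1}(0)\subseteq X$.

The pullback of $s$ to the manifold with boundary $[0,1]\times_BS$ has compact zero locus. Make it transverse, also on the boundary, by a compactly supported perturbation. Its zero locus is then a compact oriented bordism, so the virtual classes of $X_{u_0}$ and $X_{u_1}$ have the same image in $H_d(S;\ZZ)$. Applying $\pi_*$ gives the equality in $H_d(X;\ZZ)$.
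\end{proof}

\subsection{Comparison with the construction by atlases}

\begin{prop}\label{prop:BJ}
Every oriented derived manifold $M'\to B_\RR$ constructed in \cite[\S6]{K} is equivalent to the derived manifold of a global chart.
\end{prop}

\begin{proof}
The space $M'$ is given by an atlas $(U_J,E_J^+,s_J^+)$ with relatively compact zero loci. Here $U_J$ is open in the target of a product immersion $z_J$, and sections of $(E_J^+)^*$ are smooth combinations of degree $-1$ generators, which define sections of $\cH_{z_J}$. The coordinate changes are projections, surjective on the bundles. The neighbourhoods containing a given $x$ form a finite chain. Their relative tangent and obstruction spaces are $T_x$ and $O_x/N_x$, where $N_x$ is maximal negative.

Let $\cR^\circ$ and $\cK^\circ$ be the direct limits over $J$ of the sheaves of germs along $X$ of smooth functions on $U_J$ and of sections of $(E_J^+)^*$. Let $\delta$ be contraction with $s_J^+$. These sheaves map to $\cR$ and $\cK$, and satisfy \eqref{e:four} with $O_x/N_x$ in place of $O_x$.

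Sections~\ref{ss:coords}--\ref{ss:glue} apply to them with $H_x=K_x$ and $C_x=K_x\setminus0$, so that the linearisations of a chart are now bijective. Lemma~\ref{lem:cubic} is not needed, and Lemma~\ref{lem:linear} is trivial. In Lemma~\ref{lem:local}, split $s_J^+=(\sigma,\sigma')$ so that $d_B\sigma=0$ and $d_B\sigma'$ is surjective at $x$. Then take $U=\{\sigma'=0\}$ and $\tau=0$, and let $\gamma$ be the inclusion.

We obtain a global chart with $y$ in $\cR^\circ$ and $\kappa$ in $\cK^\circ$. On the open set where they come from the index $J$, the pair $(y,\kappa)$ is a coordinate change from $(U_J,E_J^+,s_J^+)$ to a finite part of this chart. These open sets cover $X$, and these coordinate changes commute with those of the atlas. By Theorem~\ref{thm:joyce}, the chart defines $M'$.

Now map $y$ and $\kappa$ to $\cR$ and $\cK$. The linearisations acquire the kernels $N_x$, so we have a global chart in the sense of Definition~\ref{def:chart}. Both orientations are defined pointwise, by the complex orientation of $T_x$ and the orientation of a half of $O_x$.
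\end{proof}

\end{document}
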